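# Holomorphic self-maps are determined by n fixed points, except on punctured balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fridman, Ma and Vigué proved that every hyperbolic $n$-manifold contains $n+1$ points that no holomorphic self-map other than the identity can fix. We show that for $n\ge3$, $n$ points suffice unless the manifold is the ball with a discrete set removed. Every finitely punctured ball does need $n+1$ points. Among taut manifolds we determine the exceptions completely: they are the ball when $n\ge3$, and the surfaces satisfying Lempert's theorem when $n=2$.

## 1. Known and new results

Manifolds are connected and second countable unless stated otherwise. We write $\mathbb B=\mathbb B^n$ for the unit ball, $\Delta$ for the unit disc and $k_M$ for the Kobayashi distance. An *endomorphism* is a holomorphic self-map.

A subset of $M$ is *determining* if the identity is the only endomorphism fixing it pointwise. Let $\hat s_0(M)$ be the least size of a determining set. The analogous number for automorphisms is $s_0(M)\le\hat s_0(M)$. Determining sets were introduced in [FKKM].

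To my knowledge, the best previous general results in dimension $n$ are these.

* The bound $\hat s_0(M)\le n+1$ was proved by Vigué [V] for bounded domains, and by Fridman, Ma and Vigué [FMV, Theorem 2.2] for hyperbolic manifolds.
* For automorphisms, $s_0(M)=n+1$ if and only if $M\cong\mathbb B$. This is due to Fridman and Ma [FM] for bounded domains, and is [FMV, Theorem 4.1] for hyperbolic manifolds.
* Fridman and Ma [FM, §1.1] observed that this characterization fails for endomorphisms: all bounded plane domains, and the bidisc, have $\hat s_0=n+1$.

Related work on retracts of balanced domains and Lempert domains can be found in [BM, GZ].

We improve the bound for endomorphisms and describe the equality case.

**Theorem A.** *Let $M$ be a hyperbolic manifold of dimension $n\ge3$. Then*
$$\hat s_0(M)\le n$$
*unless $M$ is biholomorphic to $\mathbb B\setminus K$ for a closed discrete, possibly empty, subset $K$ of $\mathbb B$.*

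*Conversely, $\hat s_0(\mathbb B\setminus K)=n+1$ if $K$ is finite, or if $K$ is closed, discrete and contained in a complex affine line.*

No completeness or pseudoconvexity is assumed. The group $H_{2n-1}(\mathbb B\setminus K;\mathbb Z)$ is free abelian on $K$. So if $n\ge3$ and $H_{2n-1}(M;\mathbb Z)$ is finitely generated, then $\hat s_0(M)=n+1$ **if and only if** $M$ is a ball with finitely many punctures. By Hartogs' theorem, the only Stein exception is the ball.

For taut manifolds, one point of the determining set can be prescribed.

**Theorem B.** *Let $M$ be a taut manifold of dimension $n\ge3$, not biholomorphic to $\mathbb B$. For every $p\in M$ there are $x_1,\dots,x_{n-1}$, arbitrarily close to $p$, such that $\{p,x_1,\dots,x_{n-1}\}$ is determining.*

**Theorem C.** *A taut complex surface $M$ has $\hat s_0(M)=3$ if and only if any two of its points lie on a holomorphic retract biholomorphic to $\Delta$.*

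The last condition says that the Carathéodory distance equals the Lempert function, as it does on bounded convex domains [L].

The bound $n$ is sharp, because any $n-1$ points of $\mathbb B^{n-1}\times\Delta$ are fixed by a nontrivial automorphism. Some infinite discrete sets $K$ give $\hat s_0(\mathbb B\setminus K)\le n$ (Remark 7). I do not give a geometric criterion for which infinite sets are exceptional.

## 2. Tools

We use the following known results. For (F1)–(F3), see [A, Ko].

**(F1)** (Cartan.) An endomorphism $f$ of a hyperbolic manifold with $f(p)=p$ and $f'(p)=I$ is the identity.

Consequently, if $f$ belongs to a compact semigroup of endomorphisms fixing $p$ and $f'(p)$ is unitary, then $f$ is an automorphism. Indeed, choose $k_j\to\infty$ with $f'(p)^{k_j}\to I$. Any limit of $f^{k_j-1}$ is an inverse of $f$.

**(F2)** The image of a holomorphic retraction $\rho=\rho\circ\rho$ is a closed connected complex submanifold, with tangent space the range of $\rho'$. Every nonempty compact semigroup of endomorphisms contains a retraction, since compact semigroups contain idempotents.

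**(F3)** On a hyperbolic manifold, $k_M$ is an inner distance. It induces the topology and is locally bi-Lipschitz to the Euclidean distance of a chart. A taut manifold is hyperbolic, and its endomorphisms form a normal family.

**(F4)** (Greene–Krantz [GK]; see [FMV, Lemma 4.2].) If the automorphisms fixing a point of a hyperbolic manifold act transitively on the real tangent directions there, the manifold is biholomorphic to a ball.

**(F5)** (Bohnenblust [B]; the real case is due to Kakutani [Ka].) Let $T$ be a complex normed space of finite dimension at least 3. If every subspace is the range of a projection of norm at most 1, then the norm is Hermitian.

Hyperplanes are complex linear unless called affine. For a hyperplane $H$ in a Hermitian space, let $P_H$ be the orthogonal projection onto $H$, and put
$$A_{H,\lambda}=P_H+\lambda(I-P_H).$$
An operator of norm at most 1 that fixes $H$ pointwise equals $A_{H,\lambda}$ for some $|\lambda|\le1$. Call $H$ a *mirror* of a group $G\subset U(n)$ if $A_{H,\lambda}\in G$ for some $\lambda\ne1$.

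**From here through Section 6, $n\ge3$.**

**Lemma 1.** *Let $G$ be a Lie subgroup of $U(n)$, not necessarily closed, with countably many components. If its mirrors form a nonmeagre set of hyperplanes, then its Lie algebra $\mathfrak g$ contains $\mathfrak{su}(n)$.*

*Proof.* Let $H$ be a mirror, and put $P=P_H$, $Q=I-P$. The Cesàro means of the powers of $\operatorname{Ad}A_{H,\lambda}$ converge to $Y\mapsto PYP+QYQ$. Hence $\mathfrak g$ is invariant under
$$Y\mapsto 2(PYP+QYQ)-Y=\operatorname{Ad}(A_{H,-1})Y.$$
This invariance is a real-analytic condition on $H$, so it holds for all $H$.

The maps $A_{H,-1}$ generate a noncentral normal subgroup of $U(n)$, which therefore contains $SU(n)$. Thus $\mathfrak g$ is an ideal, and it is either central or contains $\mathfrak{su}(n)$. If it were central, $G$ would have countable image in $PU(n)$ and only countably many mirrors. ∎

The idea of the next lemma is familiar from the quantum Zeno effect and the Pancharatnam–Berry phase.

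**Lemma 2.** *If a closed semigroup of operators on $\mathbb C^n$ contains every $P_H$, then every linear isometry between two hyperplanes is the restriction of one of its elements.*

*Proof.* Call such restrictions realizable. Compositions of realizable isometries are realizable.

Let $H=e^\perp$ and $u\in H$, with $|e|=|u|=1$. Let $R_t$ fix $\{e,u\}^\perp$ pointwise and satisfy
$$R_tu=\cos t\,u+\sin t\,e,\qquad R_te=\cos t\,e-\sin t\,u.$$
The product $P_{R_tH}\cdots P_{R_{2t/m}H}P_{R_{t/m}H}$ fixes $\{e,u\}^\perp$ and sends $u$ to $\cos^m(t/m)R_tu$. Letting $m\to\infty$ along a subsequence shows that $R_t|_H$ is realizable.

Every hyperplane has the form $R_tH$ for suitable $u$ and $t$, so it remains to realize $U(H)$. Two moves with $t=\pi/2$ send $u\mapsto e\mapsto\alpha u$, for any $|\alpha|=1$, while fixing $H\cap u^\perp$. These maps generate $U(H)$. ∎

## 3. Rigidity at one point

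Let $M$ be hyperbolic. Call $p\in M$ *flexible* if no set $\{p,x_1,\dots,x_{n-1}\}$ with all $x_i$ sufficiently close to $p$ is determining.

Let $\Omega$ be a Kobayashi ball about $p$ with compact closure in a chart. If $M$ is taut, we also allow $\Omega=M$. Restrict the endomorphisms of $M$ fixing $p$ to $\Omega$, and let $\mathcal S$ be the closure of the resulting family. Its elements do not increase $k_M$, so they map $\Omega$ into itself. By Montel's theorem or tautness, $\mathcal S$ is a compact semigroup.

**Proposition 3.** *If $p$ is flexible, there is a biholomorphism $\Phi:\mathbb B\to\Omega$ with $\Phi(0)=p$ and the following property. For each hyperplane $H$ and each $U\in U(n)$, some $g\in\mathcal S$ satisfies $g\circ\Phi=\Phi\circ U$ on $H\cap\mathbb B$.*

Taking $\Omega=M$ proves **Theorem B**.

*Proof.* Write $T=T_pM$, $g'=g'(p)$ and $\mathcal S'=\{g':g\in\mathcal S\}$.

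**Step 1: each hyperplane $H\subset T$ is fixed pointwise by an element of $\mathcal S'$ having an eigenvalue different from 1.**

Use a chart centred at $p$, and take a basis $v_1,\dots,v_{n-1}$ of $H$. For large $j$, some endomorphism $f_j\ne\mathrm{id}$ fixes $0$ and all the points $v_i/j$. By (F1), $f_j'\ne I$. Since $f_j'$ has bounded powers, it has an eigenvalue $\lambda_j\ne1$ with $|\lambda_j|\le1$.

As in [FMV, §5], replace $f_j$ by an iterate so that $|\lambda_j-1|\ge1/2$. Let $g\in\mathcal S$ be a subsequential limit. Then $g'v_i=\lim jf_j(v_i/j)=v_i$, and $g'$ has an eigenvalue different from 1.

**Step 2: a Hermitian norm.**

Starting from any norm on $T$, put $\|v\|=\sup_{g\in\mathcal S}|g'v|$. Every element of $\mathcal S'$ has operator norm at most 1 for this norm. The Cesàro means of the powers of the operator from Step 1 converge to a norm-one projection onto $H$.

Suppose that $P$ is a norm-one projection onto a subspace $Y$, and that $Z$ is a hyperplane of $Y$. Let $Q$ be a norm-one projection onto the hyperplane $Z+\ker P$ of $T$. Then $PQ$ is a projection onto $Z$ of norm at most 1.

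By induction and (F5), the norm is Hermitian. We now denote it by $|\cdot|$. For every $H$, the semigroup $\mathcal S'$ contains some $A_{H,\lambda}$ with $\lambda\ne1$.

**Step 3: a retract that is a ball.**

The set $G=\mathcal S'\cap U(T)$ is a compact group. By (F1), it consists of derivatives of automorphisms of $\Omega$.

Suppose $G\supset SU(T)$. Then (F4) gives a biholomorphism $\Phi:\mathbb B\to\Omega$ with $\Phi(0)=p$. Automorphisms of $\mathbb B$ fixing $0$ are unitary, so $\Phi^{-1}\mathcal S\Phi\supset SU(n)$. Every unitary map agrees on a given hyperplane with an element of $SU(n)$, and we are done.

Otherwise, by Lemma 1, a dense set of hyperplanes are not mirrors of $G$. For these, $|\lambda|<1$, and taking powers gives $P_H\in\mathcal S'$. Since $\mathcal S'$ is closed, it contains every $P_H$. Thus Lemma 2 applies to $\mathcal S'$.

Fix a hyperplane $H_0$. The compact semigroup $\{g\in\mathcal S:g'=P_{H_0}\}$ contains a retraction $\rho$. Its image $Y$ is a hyperbolic manifold with $T_pY=H_0$. The maps $\rho g|_Y$, for $g\in\mathcal S$, form a compact semigroup whose derivatives include $U(H_0)$. By (F1) and (F4), $Y$ is biholomorphic to a ball.

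Hermitian norms invariant under $U(H_0)$ are proportional. After rescaling the norm and identifying $T$ isometrically with $\mathbb C^n$, we therefore obtain a biholomorphism
$$\psi:H_0\cap\mathbb B\to Y,\qquad \psi(0)=p,\quad \psi'(0)=\mathrm{id}_{H_0}.$$

**Step 4: for each unit vector $v$ there is exactly one holomorphic map $\varphi_v:\Delta\to\Omega$ with $\varphi_v(0)=p$ and $\varphi_v'(0)=v$.**

Fix a unit vector $u_0\in H_0$. Lemma 2 gives $g\in\mathcal S$ with $g'u_0=v$. The map $\zeta\mapsto g\psi(\zeta u_0)$ proves existence.

For any unit vector $u$, choose $g\in\mathcal S$ with $g'u=u_0$, and define
$$F_u=\langle\psi^{-1}\rho g(\cdot),u_0\rangle:\Omega\to\Delta.$$
Then $F_u(p)=0$. The functional $F_u'(p)$ has norm at most 1 and takes the value 1 at $u$, so it is $\langle\cdot,u\rangle$.

Suppose that $\varphi_1,\varphi_2$ are distinct discs with the prescribed value and derivative. In a chart, write
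$$\varphi_1-\varphi_2=a\zeta^m+O(\zeta^{m+1}),\qquad m\ge2,\quad 0\ne a\in T.$$
The $m$-th Taylor coefficients of $F_u\varphi_1$ and $F_u\varphi_2$ differ by $\langle a,u\rangle$.

Wiener's inequality says that a function $\sum c_k\zeta^k$ bounded by 1 on $\Delta$ satisfies $|c_k|\le1-|c_0|^2$ for $k\ge1$. Applied to $F_u\varphi_i(\zeta)/\zeta$, it gives
$$|\langle a,u\rangle|\le2\bigl(1-|\langle v,u\rangle|^2\bigr).$$
Taking $u=v$ shows that $a\perp v$. Taking $u=\cos t\,v+\sin t\,a/|a|$ then gives $|a|\sin t\le2\sin^2t$. This is false for small $t>0$.

**Step 5: assembling the discs.**

Put $\Phi(\zeta v)=\varphi_v(\zeta)$. By uniqueness, this is a well-defined map $\mathbb B\to\Omega$. It is continuous by uniqueness and the compactness of $\mathcal S$. Uniqueness also shows that $\Phi=\psi$ on $H_0\cap\mathbb B$, and that
$$g\Phi(x)=\Phi(g'x)\quad\text{whenever } g\in\mathcal S \text{ and } |g'x|=|x|.\tag{1}$$

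By (1) and Lemma 2, $\Phi$ is holomorphic on $H\cap\mathbb B$ for every hyperplane $H$. Since $n\ge3$, every complex affine line lies in a linear hyperplane. Thus $\Phi$ is continuous and separately holomorphic, hence holomorphic. Also $\Phi'(0)=I$.

The Schwarz lemma gives $F_v\Phi(\zeta v)=\zeta$. Hence $k_\Omega(p,\Phi(x))\ge k_\Delta(0,|x|)$. So $\Phi$ is proper and $\Phi^{-1}(p)=\{0\}$. It is therefore a branched covering of degree one, that is, a biholomorphism. The remaining assertion follows from (1) and Lemma 2. ∎

## 4. A metric of constant curvature

Assume that $M$ is hyperbolic and $\hat s_0(M)=n+1$. Then every point is flexible. For each $p$, apply Proposition 3 to a small Kobayashi ball $\Omega_p$, choosing the radii to be locally bounded below. Put $G_p=\Phi_pU(n)\Phi_p^{-1}$.

Any two points of $\mathbb B$ lie in a hyperplane. By Proposition 3, the elements of $G_p$ therefore do not increase $k_M$ on $\Omega_p$. Since $G_p$ is a group, they preserve $k_M$.

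**Lemma 4.** *$M$ has a Kähler metric of constant holomorphic sectional curvature that is invariant under every $G_p$ and for which all endomorphisms are 1-Lipschitz.*

*Proof.* For a smooth curve $c$ with $c(0)=q$ and $c'(0)=v$, put
$$F(q;v)=\limsup_{t\to0^+}k_M(q,c(t))/t.$$
By (F3), this is independent of $c$, finite, and positive for $v\ne0$. It is positively homogeneous in $v$, invariant under every $G_p$, and not increased by endomorphisms. Invariance under $G_q$ shows that $h_q=F(q;\cdot)^2$ is Hermitian.

To prove smoothness, consider the holomorphic vector fields near $q$ whose real flows preserve $h$. The real span of their values at $q$ is $G_q$-invariant. It is nonzero, since $q\in\Omega_p\setminus\{p\}$ for some $p$. So it is all of $T_qM$.

Choose such fields $X_1,\dots,X_{2n}$ forming a real basis at $q$, and put $\theta_t=\exp(t_1X_1)\cdots\exp(t_{2n}X_{2n})$. Then $t\mapsto\theta_t(q)$ is a local diffeomorphism, and $h_{\theta_t(q)}=(\theta_t)_*h_q$. Hence $h$ is smooth and locally homogeneous.

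The element $-I$ of $G_q$ preserves the fundamental form $\omega$ of $h$, so the 3-form $d\omega$ vanishes at $q$. Thus $h$ is Kähler. Its holomorphic sectional curvature is independent of the direction by $G_q$-invariance, and of the point by local homogeneity. ∎

Let $N$ be the universal cover of $M$. By the classification of complex space forms [KN, Chapter IX], there is a holomorphic local isometry
$$D:N\to X,$$
where $X$ is $\mathbb B$, $\mathbb C^n$ or $\mathbb P^n$ with a multiple of its standard metric. Let $\mathcal E$ be the semigroup of all lifts to $N$ of endomorphisms of $M$.

*Standard coordinates* at $x\in X$ are the usual affine coordinates after moving $x$ to $0$ by a holomorphic isometry. If $f\in\mathcal E$ fixes $p$, let $\hat f$ be the germ $DfD^{-1}$ at $Dp$, defined using the local inverse through $p$.

At every $p\in N$, the following two properties hold in standard coordinates at $Dp$.

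**(H)** For each hyperplane $H$, there is $f\in\mathcal E\setminus\{\mathrm{id}\}$ fixing $p$ such that $\hat f$ fixes $H$ pointwise near $0$.

**(R)** For each hyperplane $H$ and each $U\in U(n)$, there are $g_j\in\mathcal E$ fixing $p$ such that $\hat g_j\to U$ on a neighbourhood of $0$ in $H$.

To prove (H), choose $n$ affinely independent points of $H$ near $0$, one of them $0$. A nontrivial endomorphism fixes the corresponding points of $M$. Take its lift $f$ fixing $p$. Then $\hat f$ is a 1-Lipschitz self-map of a small geodesically convex ball, and it fixes the $n$ points.

Whenever $\hat f$ fixes two points of this ball, it fixes the geodesic segment between them. By the identity theorem, it then fixes the part of the complex line through them that lies in the ball. So it fixes the real simplex spanned by our $n$ points, which is a set of uniqueness in $H$. This proves (H).

To prove (R), note that holomorphic local isometries of $X$ fixing $0$ are unitary. Hence the germ $D\Phi_p$ conjugates $U(n)$ to itself and commutes with scalar rotations. It is therefore linear, and (R) follows from Proposition 3.

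## 5. Incompleteness forces a puncture

We will apply the next argument twice, so we isolate its hypotheses. Call $(N,D,\mathcal E)$ *admissible* if:

* $D:N\to X$ is a local biholomorphism, and $N$ carries the pulled-back metric;
* $\mathcal E$ is a semigroup of 1-Lipschitz endomorphisms of $N$;
* (H) and (R) hold at all points outside a countable set.

The map $D$ and the elements of $\mathcal E$ extend continuously to the metric completion $\overline N$. A *section* always means a continuous right inverse. Two sections of $D$ over a connected set coincide if they agree at one point.

A point $\xi\in\overline N\setminus N$ is a *puncture* if some section over a punctured neighbourhood of $D\xi$ tends to $\xi$ at $D\xi$.

Fix $R_0>0$ so small that balls in $X$ of radius at most $3R_0$ are geodesically convex, and are bounded and convex in standard coordinates at any of their points.

**Lemma 5.** *Suppose that (R) holds at $p$ and that a geodesic segment of length $R\le R_0$ in $N$ starts at $p$. If $f\in\mathcal E$ fixes $p$, then $\hat f$ extends to a 1-Lipschitz holomorphic self-map of the ball $B_X(Dp,R)$.*

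*Proof.* In standard coordinates, $D$ maps the segment onto $[0,r]e$ for a unit vector $e$, and the ball is $\{|x|<r\}$. There is a section $\tau$ over a convex neighbourhood $W$ of $[0,r]e$, with $\tau(0)=p$ and $\tau(W)$ within distance $2R_0$ of $p$.

Fix a hyperplane $H\ni e$. For $U\in U(n)$, take $g_j$ as in (R). The maps
$$Dfg_j\tau:W\cap H\to X$$
are uniformly bounded and do not increase lengths of tangent vectors. They converge to $\hat f\circ U$ near $0$. By Vitali's theorem, they converge on all of $W\cap H$.

Since $U$ is arbitrary, each slice $\zeta\mapsto\hat f(\zeta u)$, with $|u|=1$, continues along every radius to the disc $|\zeta|<r$. The resulting maps are bounded independently of $u$. By the Cauchy estimates, the homogeneous expansion of $\hat f$ converges on $\{|x|<r\}$.

Every pair consisting of a point of this ball and a tangent vector there has the form $(tUe,Uw)$, with $0\le t<r$ and $w\in H$. The limits above therefore show that the extension takes values in $X$ and does not increase lengths. As it fixes $0$, it maps the ball into itself. ∎

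**Proposition 6.** *If $(N,D,\mathcal E)$ is admissible and $N$ is incomplete, then $N$ has a puncture.*

*Proof.* Choose a point of $N$ at distance less than $R_0$ from $\overline N\setminus N$. Let $B$ be the largest ball about its image over which there is a section $\sigma$ through that point. The radius of $B$ is less than $R_0$, and $\sigma$ extends continuously to $\overline B\to\overline N$. By maximality, $\xi=\sigma(q)\notin N$ for some $q\in\partial B$.

We show that $\xi$ is a puncture. Use standard coordinates at $q$, and let $S$ be the unit sphere of $\mathbb C^n$.

**The space of directions at $\xi$.** For $v\in S$ and $0<\varepsilon<1$, consider the convex truncated cone
$$C(v,\varepsilon)=\{tu:0<t<\varepsilon,\ u\in S,\ \angle(u,v)<\varepsilon\}.$$
Let $\Sigma$ consist of the pairs $(v,\tau)$ in which $\tau$ is a section over some $C(v,\varepsilon)$ tending to $\xi$ at $0$. Two pairs with the same $v$ are identified if their sections agree on a smaller such cone.

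Each $\tau$ also defines a point over every direction near $v$. This gives $\Sigma$ a topology for which the projection $\pi:\Sigma\to S$ is a local homeomorphism. Uniqueness of sections shows that $\Sigma$ is Hausdorff. The fibres of $\pi$ are countable, because those of $D$ are countable and a germ is determined by its value at $v/m$ for a large integer $m$. Give the possibly disconnected space $\Sigma$ the pulled-back round metric.

A section of $\pi$ over an open set is represented by sections over cones, which agree on their convex overlaps. By compactness of $S$, it therefore suffices to find a section of $\pi$ over all of $S$.

Put $S_v=\{u\in S:\operatorname{Re}\langle u,v\rangle>0\}$. Call a point $s\in\pi^{-1}(v)$ *central* if $\pi$ has a section $\eta_s$ over the hemisphere $S_v$ with $\eta_s(v)=s$. The section $\sigma$ provides a central point.

The set of central points is closed. Indeed, if central points $s_j$ tend to $s$, then for large $j$ the sections $\eta_{s_j}$ pass through $s$. They agree on their connected overlaps, and their domains cover $S_{\pi(s)}$.

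**Maps fixing $\xi$.** Let $s$ be central over $v$, and let $\tau$ represent $\eta_s$. Consider the open dense set of hyperplanes
$$H=e^\perp,\qquad |e|=1,\quad 0<\langle v,e\rangle<1.$$
Each such $H$ contains a vector $u\in S_v$. Apply (H) at $p=\tau(tu)$, where $t>0$ is very small and $p$ lies outside the exceptional countable set. We obtain $f\in\mathcal E\setminus\{\mathrm{id}\}$. By the identity theorem, $f$ fixes $\tau(t'u)$ for all small $t'>0$. Hence $f(\xi)=\xi$.

For small $t$, the outward radial segment from $p$ is longer than the distance from $tu$ to $0$. By Lemma 5, $\hat f$ extends to a 1-Lipschitz holomorphic map near $0$. It fixes $H$, and
$$Df^k\tau=\hat f^k\qquad(k\ge1)$$
on sufficiently small cones about all directions in $S_v$.

The map $\hat f$ sends small balls about $0$ into themselves. Hence $\hat f'(0)=A_{H,\lambda}$ with $|\lambda|\le1$, and $\lambda\ne1$ by (F1). Choose one such $f$ for each pair $(s,H)$. There are three cases.

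**Case I: for some central $s$, we have $|\lambda|=1$ on a nonmeagre set of hyperplanes.**

For each of these hyperplanes, (F1) gives $\hat f=A:=A_{H,\lambda}$. So $Df=AD$ on $N$.

Choose $k_j\to\infty$ with $A^{k_j}\to I$. The set where $f^{k_j}\to\mathrm{id}$ contains $p$. It is closed by equicontinuity, and open because $Df^{k_j}=A^{k_j}D$. Hence it is all of $N$. It follows that $f$ is injective. It is also surjective: for large $j$, the local isometry $f^{k_j}$ maps a fixed small ball about any given $x$ onto a ball containing $x$.

Let $G$ be the group of holomorphic isometries $g$ of $N$ such that $Dg=A_gD$ for some $A_g\in U(n)$. By the Myers–Steenrod theorem, $G$ is a second countable Lie group. The homomorphism $g\mapsto A_g$ has discrete kernel. By Lemma 1, the Lie algebra of its image contains $\mathfrak{su}(n)$. Since $SU(n)$ is simply connected, its action on $X$ lifts to $N$.

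The stabilizer of $v$ in $SU(n)$ is connected, and $D$ has discrete fibres. So this stabilizer fixes $\tau(tv)$. The formula $tAv\mapsto A\cdot\tau(tv)$ therefore defines a section over a punctured ball, tending to $\xi$.

**Case II: for some central $s$, we have $\lambda=0$ on a nonmeagre set of hyperplanes.**

Fix one of these hyperplanes. Write points as $z+we$ with $z\in H$, and write $\hat f=Z+We$. The functions $(Z,w)$ form local coordinates tangent to the identity. In these coordinates, $W=w\,b(Z,w)$ with $b(0,0)=0$.

Suppose $b(0,\cdot)\equiv0$. The arc $\{Z=0,\ w>0\}$ is tangent to $e\in S_v$, so near $0$ it lies in the domain of $\tau$. On it $Df\tau=0$, so $f\tau$ is a constant point of $N$. This contradicts $f(\xi)=\xi\notin N$.

Thus $\hat f$ has finite multiplicity $d\ge2$ at $0$. Multiplicities multiply under composition, so after replacing $f$ by $f^3$ we may assume $d\ge8$. We have
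$$W=aw^d(1+O(w))+O(|Z||w|),\qquad a\ne0.$$

Let $u\in S\setminus H$, and let $\beta$ satisfy $a\beta^d=\langle u,e\rangle$ and $\operatorname{Re}\beta>0$. For $y=Z+We$ in a small cone about $u$, let $\omega$ be the branch of $(W/a)^{1/d}$ with argument near $\arg\beta$. Then $|Z|=O(|\omega|^d)$. Substituting $w=\mu\omega$ turns the equation $\hat f=y$ into
$$\mu^d+O(|\omega|)=1.$$
By Rouché's theorem, it has exactly one root near 1. This root is holomorphic in $y$ and tends to 1 as $y\to0$.

We obtain an inverse branch $\chi$ of $\hat f$ that maps a small cone about $u$ into a small cone about $\beta e/|\beta|\in S_v$. The section $f\tau\chi$ defines a point of $\Sigma$ over $u$, depending continuously on $(u,\beta)$.

For $u=v$, choose $\beta$ with $|\arg\beta|\le\pi/d$, and call the resulting point $s_H$. Consider a path in $S\setminus H$ starting at $v$, along which $\arg\langle\cdot,e\rangle$ changes by at most $\pi$. Since $2\pi/d<\pi/2$, the continuation of $\beta$ stays in the right half-plane. So the path lifts to $\Sigma$ starting at $s_H$.

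The fibre $\pi^{-1}(v)$ is countable. Hence $s_H$ equals one point $s^*$ for a nonmeagre set of hyperplanes $H$. Now take any great semicircle from $v$:
$$\cos\theta\,v+\sin\theta\,u,\qquad 0\le\theta\le\pi,\quad u\in S,\quad \operatorname{Re}\langle u,v\rangle=0.$$
It is a path of the above kind whenever $\langle u,e\rangle/\langle v,e\rangle\notin\mathbb R$. For fixed $u$, this excludes only a nowhere dense set of hyperplanes.

So every such semicircle lifts from $s^*$. The endpoints of the lifts depend continuously on $u$ and lie in the discrete fibre over $-v$, so they coincide. The exponential map at $s^*$ therefore descends to a section of $\pi$ over $S$.

**Case III: neither previous case occurs.**

For every central $s$, Baire's theorem gives $0<|\lambda|<1$ on a dense set of hyperplanes. For such a hyperplane, $\hat f$ is invertible near $0$. The maps $f^k\tau\hat f^{-k}$ define sections of $\pi$ over the hemispheres $S_{v_k}$, where $v_k$ is the normalization of
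$$(A_{H,\lambda}^{-k})^*v=P_Hv+\bar\lambda^{-k}\langle v,e\rangle e.$$
These sections agree with $\eta_s$ at a point of $H\cap S_v$, hence on $S_v\cap S_{v_k}$.

Let $k\to\infty$ along a sequence with $(\lambda/|\lambda|)^k\to1$. Then $v_k\to e\in S_v$, and $\eta_s(v_k)$ is central for large $k$ in this sequence. By closedness and density, we conclude:
$$s\text{ central over }v,\quad e\in S,\quad \langle v,e\rangle>0
\quad\Longrightarrow\quad\eta_s(e)\text{ is central}.\tag{2}$$

Let $v'\in S_v\setminus\mathbb Cv$. By linear independence, there is $e\in S$ with $\langle v,e\rangle=\langle v',e\rangle>0$. Applying (2) twice shows that $s'=\eta_s(e)$ and $\eta_{s'}(v')$ are central. The sections $\eta_s$ and $\eta_{s'}$ agree on $S_v\cap S_e$, so $\eta_s(v')$ is central. By closedness, all of $\eta_s(S_v)$ is central.

Thus the central points form a nonempty open and closed subset of $\Sigma$. Each component of this subset is complete, since geodesics from a central point extend to every length less than $\pi/2$. Such a component covers the simply connected sphere $S$, and so gives the required section. ∎

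## 6. Proof of Theorem A

By [FMV, Theorem 2.2], we may assume $\hat s_0(M)=n+1$. Take $(N,D,\mathcal E)$ from Section 4.

**Filling the punctures.** Let $N^+\subset\overline N$ be $N$ together with all its punctures.

A sufficiently small ball in $\overline N$ about a puncture consists of the puncture and the image of its section. Indeed, a short path in $N$ that starts in this image near the puncture cannot leave it. Hence $N^+$ is a manifold, $D:N^+\to X$ is a local biholomorphism, and $N^+\setminus N$ is closed and discrete in $N^+$. The completion of $N^+$ is again $\overline N$.

We claim that each $f\in\mathcal E$ maps $N^+$ into itself. Let $\xi$ be a puncture over $q$, with section $\tau$. The map $F=Df\tau$ extends holomorphically across $q$.

If $q$ is not isolated in its fibre under $F$, that fibre contains an arc ending at $q$. On this arc $f\tau$ is constant, so $f(\xi)\in N$.

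Otherwise, $F$ restricts to a finite proper map $U\to V$, where $U$ is a connected neighbourhood of $q$, $V$ is a ball about $F(q)$, and $q$ is the only preimage of $F(q)$ in $U$. The set $f\tau(U\setminus\{q\})$ is open and connected, and $D$ maps it properly onto $V\setminus\{F(q)\}$. This is a covering of a simply connected space, hence a homeomorphism. Its inverse tends to $f(\xi)$, so $f(\xi)\in N^+$.

This proves the claim. Thus $(N^+,D,\mathcal E)$ is admissible.

**The manifold $N^+$ is complete.** Suppose not. By Proposition 6, it has a puncture $\xi$. Identify a neighbourhood of $\xi$ in $\overline N$ with a ball $V$ about $0$ in standard coordinates, and put $E=V\setminus N$.

The set $E\setminus\{0\}$ is closed and discrete in $V\setminus\{0\}$. It accumulates at $0$, since otherwise $\xi$ would be a puncture of $N$. Choose $x_j\in E\setminus\{0\}$ with $x_j\to0$, such that the lines $\mathbb Cx_j$ converge to a line $\ell$.

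By Baire's theorem, there is a hyperplane $H$ such that:

* $H$ contains no $x_j$;
* $H^\perp\ne\ell$;
* $H^\perp$ contains no nonzero difference of two points of $E$.

Apply (H) at a point of $(H\cap V)\setminus E$. The resulting map fixes $H\cap V$ and is 1-Lipschitz. So it gives a holomorphic map $f:V\to V$ with
$$|f(x)|\le|x|,\qquad f^{-1}(E)\subset E,\qquad f'(0)=A_{H,\lambda},\quad\lambda\ne1.$$

If $|\lambda|=1$, then $f=A_{H,\lambda}$ by (F1). In that case $f^{-1}(x_1)-x_1$ is a nonzero difference of points of $E$ lying in $H^\perp$, which is excluded. Hence $|\lambda|<1$.

Let $\rho$ be a retraction in the closure of the iterates of $f$. Then $\rho'(0)=P_H$, the image of $\rho$ is $H\cap V$, and $\rho f=f\rho=\rho$. In particular, every periodic point of $f$ lies in $H$.

The analytic set $f^{-1}(0)$ is countable, hence discrete. So $f$ is open near $0$. Choose a closed ball $V_1\subset V$ about $0$ and $\delta>0$ with $f(V_1)\supset\{|x|<\delta\}$.

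For large $j$, start at $x_j$ and take successive preimages in $V_1$ as long as the current point has norm less than $\delta$. These points lie in the finite set $E\cap V_1\cap\{|x|\ge|x_j|\}$. No point repeats, since a repetition would give a periodic point and force $x_j\in H$. So the process stops at a point $y_j$ of the finite set $E\cap V_1\cap\{|x|\ge\delta\}$.

It follows that $\rho(x_j)=\rho(y_j)$ takes only finitely many values. Since $\rho(x_j)\to0$, it equals $0$ for large $j$. Hence $\ell=\ker\rho'(0)=H^\perp$, a contradiction.

**Identifying $M$.** Since $N^+$ is complete, the local isometry $D:N^+\to X$ is a covering, and hence a biholomorphism. Thus $N=X\setminus K$ with $K$ closed and discrete. If $X$ were $\mathbb C^n$ or $\mathbb P^n$, some complex line would miss the countable set $K$. But $N$ is hyperbolic, so $X=\mathbb B$.

We may assume $0\in N$. Let $O$ be its orbit under the deck group of $N\to M$. Deck transformations are isometries, so distances between distinct points of $O$ are bounded below. Thus $O$ is closed and discrete in $\mathbb B$.

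Every element of $\mathcal E$ fixing $0$ maps $O$ into itself, because it lifts a map of $M$. Suppose $x\in O\setminus\{0\}$. Apply (R) with $H\ni x$. Vitali's theorem then gives $Ux\in O$ for every $U\in U(n)$, contradicting discreteness. So the deck group is trivial, and $M\cong\mathbb B\setminus K$.

**The converse.** Let $K$ be finite, or closed and discrete in a complex affine line. Any $n$ points of $\mathbb B\setminus K$ lie in an affine hyperplane $H$. After an automorphism of $\mathbb B$, we may assume $H=\{z_n=0\}$, and also $0\in K$ if $H$ meets $K$.

If $H\cap K=\emptyset$, use the map $(z',z_n)\mapsto(z',0)$.

Otherwise, there is $0<\varepsilon<1$ with $|z_n|\ge\varepsilon$ on $K\setminus H$. This is clear for finite $K$. For $K$ in a line, it holds because the line passes through $0$ and $0$ is isolated in $K$. Use the map $(z',z_n)\mapsto(z',\varepsilon z_n)$.

In both cases we have a nontrivial endomorphism of $\mathbb B\setminus K$ fixing the given points. ∎

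**Remark 7.** Not every discrete set is exceptional. The following construction is in the spirit of the rigid sets of Rosay and Rudin [RR].

Put $H=\mathbb B\cap\{z_n=0\}$. Call a map *finite at $a$* if $a$ is isolated in its fibre. Among the self-maps of $\mathbb B$ fixing $H$ pointwise, those finite at $0$ form an open subset of a compact metrizable space. Write this subset as a union of compact sets $\mathcal F_m$, $m\ge1$.

Each such map is finite at all points of $H$ outside a proper analytic subset. By compactness, there is a finite set $E_m\subset H\cap\{|z|=1-2^{-m}\}$ such that every $f\in\mathcal F_m$ is finite at some point of $E_m$. Choose disjoint balls $U_a\subset\mathbb B\setminus\{0\}$ centred at the points $a\in\bigcup E_m$.

By Rouché's theorem and compactness, we can choose $b_a\in U_a\setminus H$ so close to $a$ that every $f\in\mathcal F_m$ has $b_a\in f(U_a)$ for some $a\in E_m$. Let $K$ consist of $0$ and all the points $a$ and $b_a$.

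Suppose that an endomorphism $f$ of $\mathbb B\setminus K$ fixes $n$ affinely independent points of $H\setminus K$. By Hartogs' theorem it extends to a self-map of $\mathbb B$, with $f^{-1}(K)\subset K$. Its fixed set is affine [R, §8.2], so it contains $H$. Hence $f$ belongs to some $\mathcal F_m$. Some $b_a$ then has a preimage in $K\cap U_a=\{a,b_a\}$, so $f(b_a)=b_a$. Thus $f=\mathrm{id}$, and $\hat s_0(\mathbb B\setminus K)\le n$.

## 7. Proof of Theorem C

If any two points lie on a disc retract, no pair is determining, so $\hat s_0(M)=3$.

Conversely, suppose $\hat s_0(M)=3$. The ball has the required property, so assume that $M$ is not the ball.

**Retracts through all pairs and directions.** By [FMV, Theorems 4.1 and 5.1], the pairs fixed by no nontrivial automorphism are dense in $M^2$. Such a pair of distinct points is fixed by an endomorphism $f$ that is not an automorphism. A retraction in the closure of the iterates of $f$ fixes both points. It is not the identity, since otherwise $f$ would be invertible as in (F1). So it has rank one.

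By tautness, every pair is fixed by a rank-one retraction. Here the rank is preserved in the limit because it is the trace of the derivative at a fixed point. For the same reason, the set $\mathcal R_p$ of rank-one retractions fixing $p$ is compact. Letting the second point tend to $p$ shows that the continuous map
$$\mathcal R_p\to\mathbb P(T_pM),\qquad\rho\mapsto T_p\rho(M),$$
is surjective. It remains to prove that these retracts are discs.

**Shortest loops.** For $\rho\in\mathcal R_p$, the Riemann surface $R=\rho(M)$ is hyperbolic, and $k_R=k_M|_R$. Let $L(\rho,p)$ be the length of a shortest noncontractible loop in $R$ based at $p$. Put $L(\rho,p)=\infty$ if $R$ is a disc.

The inclusion $R\to M$ is injective on fundamental groups, and $\rho$ does not increase lengths. So the infimal length in the based or free homotopy class of a loop in $R$ is the same in $R$ as in $M$. Since $\pi_1(M)$ is countable, $L(\cdot,p)$ takes countably many values.

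This function is also continuous. Let $\rho_j\to\rho$. If $\gamma$ is a shortest noncontractible loop in $R$ at $p$, then $\rho_j\gamma$ is no longer than $\gamma$ and is homotopic to it in $M$ for large $j$. This proves upper semicontinuity. In the other direction, geodesic loops of bounded length in $\rho_j(M)$ are images of segments $[0,t_j]$, with $\sup t_j<1$, under universal covering maps sending $0$ to $p$. By tautness, a subsequence converges to a noncontractible loop in $R$. This proves lower semicontinuity.

If $R=\rho(M)$ and $\tilde R=\tilde\rho(M)$ are tangent at $p$, then $\rho\tilde\rho|_R$ and $\tilde\rho\rho|_{\tilde R}$ are identities by (F1). So $(R,p)\cong(\tilde R,p)$. Hence $L(\cdot,p)$ descends to a continuous function on $\mathbb P(T_pM)$ with countably many values. It is therefore a constant, which we call $L(p)$.

**The function $L$ is identically infinite.** Suppose that $L$ is finite somewhere. Since any two points lie on a common one-dimensional retract, $L$ is finite everywhere and
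$$|L(x)-L(y)|\le2k_M(x,y).$$
Thus $L$ is locally Lipschitz, and so differentiable almost everywhere.

At a point $p$ of differentiability, the real functional $dL(p)$ vanishes on some complex line. Choose a retract $R$ tangent to that line. A shortest noncontractible loop in $R$ at $p$ has no corner, since otherwise the first variation formula would give a direction in $T_pR$ along which $L$ decreases to first order. So this loop is a closed geodesic. It minimizes length in its free homotopy class in $R$, and hence in $M$.

It follows that $L$ takes values in a fixed countable set almost everywhere. The differential of a Lipschitz function vanishes almost everywhere on each level set. Hence $dL=0$ almost everywhere, and $L$ is constant.

The first variation argument now shows that every point of a one-dimensional retract lies on a closed geodesic of that retract. This is impossible, because a hyperbolic Riemann surface has only countably many closed geodesics. Therefore $L\equiv\infty$, and all the retracts are discs. ∎
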